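# Existence and Uniqueness of Charged Lifshitz Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the static black holes of Einstein gravity coupled to a massive vector and a Maxwell field in $n+1$ dimensions, with non-degenerate spherical, planar or hyperbolic horizons. For every $n\ge2$, every $z>1$ and every horizon radius, we prove that asymptotically Lifshitz solutions exist precisely when the charge is below the extremal value. For $z\ge n-1$ there is exactly one solution of given radius and charge. For $z<n-1$ the solutions fill an interval, whose upper endpoint is a black hole with exponent $(n-1)^2/z$. For planar horizons this interval contains exactly one solution for each value of the source of the relevant operator.

## 1. Introduction

Quantum critical points with the scaling symmetry $t\to b^zt$, $\mathbf x\to b\,\mathbf x$ are modelled holographically by Lifshitz spacetimes [1]. These can be supported by a massive vector field [2], and a Maxwell field allows a finite charge density. The action is

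$$I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\Big(R-2\Lambda-\tfrac14F^2-\tfrac14H^2-\tfrac12m^2B^2\Big),\qquad F=dA,\quad H=dB. \tag{1.1}$$

Neutral black holes of this theory were found numerically by Danielsson and Thorlacius [3] for $n=3$, $z=2$, and then for other topologies [4] and exponents [5]. Charged solutions were studied in [6,7], where exact ones were found at $z=2(n-1)$.

Dehghani, Mann and Pourhasan [8] considered general dimension, exponent and topology. At sample parameter values they found one fine-tuned solution when $z\ge n-1$ and a continuous family when $z<n-1$. Their charged numerical solutions were restricted to $z\le n-1$. Later, Liu and Lü [9] argued from the linearized modes that Einstein–Proca black holes are unlikely to exist for $z\ge n-1$, and that for $z<n-1$ regular horizon data always extend to Lifshitz infinity. Apart from isolated exact solutions, we know of no published proof of existence, and of none of uniqueness.

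Here we settle both questions for all $n$, $z$, topologies, radii and charges. Sub-extremality is the only condition for existence. The fine-tuning for $z\ge n-1$ always succeeds, in exactly one way. For $z<n-1$ the horizon data extend to Lifshitz infinity only below a sharp threshold.

Several ingredients are known. The pair of Lifshitz vacua was studied in [5,10], the linearized modes in [8,10], and the logarithmic mode at $z=n-1$ in [3]. Our equation for $X$ below extends the radial conservation law of [5,8], and (3.1) is a form of the Wald identity used in [9]. Proving uniqueness by following the variation with respect to a shooting parameter goes back to Coffman [11]. The new steps are a trapping region and two estimates that fix the sign of this variation.

Section 2 gives the field equations and the main theorem. Sections 3 and 4 treat large $r$ and the horizon. We prove existence in section 5 and uniqueness in section 6. Section 7 describes the family with $z<n-1$. The longer computations are in the appendix.

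## 2. Field equations in $(n+1)$ dimensions

Put $d=n-1\ge1$ and $c=(d-1)/2d$, and set the Lifshitz length to one. The couplings are

$$m^2=dz,\qquad \lambda\equiv-\frac{2\Lambda}{d}=\frac{z^2+(d-1)z+d^2}{d},\qquad z>1. \tag{2.1}$$

We use the ansatz of [8], written in terms of proper distance $\rho$:

$$ds^2=-N^2dt^2+d\rho^2+r^2d\Omega_k^2,\qquad B=uN\,dt,\qquad (uN)'=eN,\qquad A_t'=EN. \tag{2.2}$$

Here $k=0,\pm1$, a prime denotes $d/d\rho$, and Maxwell's equation gives $E=Q/r^d$. Define

$$\alpha=N'/N,\qquad \beta=r'/r,\qquad \theta=\alpha+d\beta,\qquad U=u^2 .$$

The functions $f,g,h,j$ of [8] are given by $N=r^zf$, $\beta=1/g$, $e=qzh$ and $u=qj$, where $q^2=2(z-1)/z$. A solution is *asymptotically Lifshitz* if $f,g,h,j\to1$ as $r\to\infty$, after a rescaling of $t$. Then $E$ and $A_t/r^z$ tend to zero for every $z$, and we impose no further condition on $A$.

The field equations are

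$$u'=e-\alpha u,\qquad e'=m^2u-d\beta e, \tag{2.3}$$

$$\alpha'+\theta\alpha=\Omega+ce^2+\tfrac12m^2U,\qquad \Omega\equiv\lambda+cE^2, \tag{2.4}$$

$$\beta'+\theta\beta=L-\frac{e^2}{2d},\qquad L\equiv\lambda+\frac{(d-1)k}{r^2}-\frac{E^2}{2d}, \tag{2.5}$$

$$2\alpha\beta+(d-1)\beta^2=L-\frac{e^2-m^2U}{2d}. \tag{2.6}$$

They imply, for any constant $a$,

$$\beta'=\beta(\alpha-\beta)-\frac{m^2U}{2d},\qquad 2\beta'=L-\frac{e^2+m^2U}{2d}-(d+1)\beta^2, \tag{2.7}$$

$$e''+\theta e'=\big(m^2+d^2\beta^2+\tfrac12e^2-dL\big)e, \tag{2.8}$$

$$\big[r^dN(\alpha-aeu)\big]'=r^dN\big[\lambda+cE^2-(a-c)e^2+(\tfrac12-a)m^2U\big]. \tag{2.9}$$

We shall also use

$$s=1-\tfrac12U,\quad \varepsilon=1-cU,\quad w=\alpha-\tfrac12eu,\quad X=2(w-\beta),\quad J=E^2-\frac{2(d-1)k}{r^2},$$

which satisfy

$$u'=se-uw,\quad w'+\theta w=\Omega-\frac{e^2}{2d},\quad X'+\theta X=J,\quad J'=-2\beta J-2(d-1)\beta E^2. \tag{2.10}$$

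Since $\beta'=\frac12\beta X-ue'/2d$, we have

$$W'=X-\frac{e'^2}{d\,m^2\beta},\qquad W\equiv\ln\beta^2+\frac{e^2}{2m^2}. \tag{2.11}$$

To describe the vacua, define for $\zeta>1$

$$\bar u^2=\frac{2(\zeta-1)}\zeta,\quad \bar e^2=\frac{2m^2(\zeta-1)}d,\quad \bar\beta^2=\frac{m^2}{d\zeta},\quad \bar v=\frac{\bar\beta}{\bar e},\quad \lambda(\zeta)=\frac{m^2\big(\zeta^2+(d-1)\zeta+d^2\big)}{d^2\zeta}.$$

The positive functions $\bar u,\bar e$ increase with $\zeta$ and $\bar\beta,\bar v$ decrease, all with nonzero derivative. The function $\lambda(\zeta)$ is convex, with its minimum at $\zeta=d$. One checks that

$$\begin{gathered}\bar u\bar v=1-\tfrac12\bar u^2,\qquad m^2\bar u=d\bar\beta\bar e,\\ \lambda(\zeta)=\frac{\bar e^2+m^2\bar u^2}{2d}+(d+1)\bar\beta^2=m^2\bar u\bar v+\bar e^2\Big(\frac1{2d}+\bar v^2+\frac{\bar u\bar v}2\Big).\end{gathered} \tag{2.12}$$

There are two kinds of fixed point at $r=\infty$ with $\alpha,\beta>0$ and $u\ge0$. One is AdS, with $u=e=0$ and $\alpha^2=\beta^2=\lambda/(d+1)$. The others are the Lifshitz points $P(\zeta)$, with $(u,e,\beta,\alpha)=(\bar u,\bar e,\bar\beta,\zeta\bar\beta)$, where $\zeta>1$ solves $\lambda(\zeta)=\lambda$. The roots of this equation are $z$ and $d^2/z$.

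A regular non-degenerate horizon is specified by its radius $r_0$, the charge $Q$, and $h_0=h(r_0)$. By the symmetry $B\to-B$ we may take $h_0\ge0$. Following [8], let

$$Q_c^2=2r_0^{2d}\Big[z^2+(d-1)z+d^2+\frac{d(d-1)k}{r_0^2}\Big],\qquad h_{\max}^2=\frac{Q_c^2-Q^2}{2z(z-1)r_0^{2d}} .$$

**Theorem 1.** *Fix $n\ge2$, $z>1$, $k$, $r_0>0$ and $Q$. If $Q^2\ge Q_c^2$, no solution with a regular non-degenerate horizon at $r_0$ is asymptotically Lifshitz. If $Q^2<Q_c^2$, there is a number $h_*\in(0,h_{\max})$ with the following properties.*

1. *For $h_0>h_*$ the radius $r$ stays bounded.*
2. *For $h_0=h_*$ the solution is asymptotically Lifshitz with exponent $\max(z,d^2/z)$, with corrections $O(r^{-2})$.*
3. *For $0<h_0<h_*$ the solution is asymptotically Lifshitz with exponent $\min(z,d^2/z)$ if $z<d^2$ and $z\ne d$. It tends to AdS if $z\ge d^2$. If $z=d$, then $g,h,j\to1$ but $f\to0$.*

*Thus, for $Q^2<Q_c^2$, there is exactly one asymptotically Lifshitz black hole with exponent $z$ when $z\ge n-1$. When $z<n-1$, these black holes are exactly the solutions with $0<h_0<h_*$.*

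Exchanging $z$ and $d^2/z$ leaves $\lambda/m^2$ unchanged, so it amounts to a change of the unit of length. **In sections 3–6 we therefore assume $z\ge d$.** We write $P=P(z)$, where $\beta=1$, $\alpha=z$ and $e^2=e_P^2\equiv2z(z-1)$.

## 3. Solutions at large $r$

Let $\delta$ denote a variation at fixed $r$, $k$ and $Q$, and put

$$\nu=\frac{m^2U}{2d\beta},\qquad S=\varepsilon+\frac{uu'}{d\beta},\qquad \mu=\beta\Big(2\delta\beta+\frac{u\,\delta e}{d}\Big).$$

The appendix shows that

$$\mu'=-\big[(d+1)\beta+\nu\big]\mu, \tag{3.1}$$

and that variations with $\mu=0$ obey

$$\delta e'=(\nu-d\beta)\delta e+m^2\delta u,\qquad \delta u'=S\,\delta e-(\alpha+\nu)\delta u,\qquad \delta\beta=-\frac{u\,\delta e}{2d}. \tag{3.2}$$

At $P$ the coefficient matrix for $(\delta e,\delta u)$ and its eigenvalues are

$$M=\begin{pmatrix}z-1-d&dz\\ \frac{z+d-1}{dz}&1-2z\end{pmatrix},\qquad 2\gamma_\pm=-(z+d)\pm\sqrt{(z+d)^2+8(z-1)(z-d)} . \tag{3.3}$$

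Eliminating $\alpha$ by (2.6) gives a smooth autonomous system for $(e,u,\beta,r^{-2})$, with time $\ln r$. Its eigenvalues at $P$ are $-2$, $-(z+d)$, $\gamma_-\le-(z+d)$ and $\gamma_+\ge0$. The last vanishes only for $z=d$.

The off-diagonal entries of $M$ are positive, so we may choose the $\gamma_+$ eigenvector with $\delta e,\delta u>0$. Put $v=w/e$. From $u'=e(s-uv)$ we get $\gamma_+\delta u=-e[(u+v)\delta u+u\,\delta v]$. Hence this eigenvector has

$$\delta e>0,\qquad\delta u>0,\qquad\delta\beta<0,\qquad\delta v<0. \tag{3.4}$$

We use the following standard consequences of this spectrum [12].

- The solutions that converge to $P$ as $O(r^{-2})$ form a smooth hypersurface $\Sigma$ near $P$, the strong stable manifold. We call them *critical*. For $z>d$, every solution converging to $P$ is critical.
- There is an invariant curve through $P$ tangent to (3.4), which can be taken in the invariant surface $X=r^{-2}=0$. It is the unstable manifold for $z>d$ and a centre manifold for $z=d$. Its branches $\Gamma_+$ and $\Gamma_-$ have $e>e_P$ and $e<e_P$ respectively.
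- A nearby solution on the $\pm$ side of $\Sigma$ approaches an orbit on $\Gamma_\pm$, at a power rate in $r$, for as long as it remains near $P$.

On the surface $X=r^{-2}=0$, put $\zeta=1+de^2/2m^2$. The constraint becomes $(\zeta+d)\beta^2=\lambda-e^2/2d+e'^2/(2dm^2)$, and (2.8) becomes

$$e''+\theta e'=\frac{d\,e}{\zeta+d}\Big[\zeta\big(\lambda(\zeta)-\lambda\big)+\frac{e'^2}{2m^2}\Big]. \tag{3.5}$$

For $z=d$ we have $\zeta(\lambda(\zeta)-\lambda)=(\zeta-d)^2$, so the flow on the centre manifold is

$$\zeta'=c\,(\zeta-d)^2+O\big((\zeta-d)^3\big). \tag{3.6}$$

Thus $\Gamma_+$ leaves $P$ for all $z\ge d$. For $z=d$, orbits on $\Gamma_-$ approach $P$ with $\zeta-d\sim-1/(c\ln r)$. Since $\alpha/\beta=\zeta+O(e')$ there, $f\to0$, as found in [3] for $d=2$.

## 4. Near horizon expansion

Place the horizon at $\rho=0$ and normalize $t$ by $N'(0)=1$. Regularity forces $u=\beta=0$ there. With $e_0=qzh_0$, equations (2.3)–(2.5) become

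$$\begin{gathered}r^dN'=r_0^d+\int_0^\rho r^dN\big(\Omega+ce^2+\tfrac12m^2U\big),\qquad r^dN\beta=\int_0^\rho r^dN\Big(L-\frac{e^2}{2d}\Big),\\ Nu=\int_0^\rho Ne,\qquad r^de=r_0^de_0+m^2\int_0^\rho r^du,\qquad r=r_0+\int_0^\rho\beta r .\end{gathered} \tag{4.1}$$

Picard iteration for $(N/\rho,\beta,u,e,r)$ converges on a short interval. It gives a unique solution, analytic in $\rho$ and in the data, with $N,\beta,u$ odd and $r,e$ even in $\rho$. In particular,

$$u=\tfrac12e_0\rho+O(\rho^3),\qquad \beta=\beta_1\rho+O(\rho^3),\qquad 2\beta_1=L(r_0)-\frac{e_0^2}{2d}. \tag{4.2}$$

The difference $K$ of the two sides of (2.6) obeys $K'=-2\theta K$. It is bounded at the horizon, so it vanishes identically.

For $e_0>0$, (4.1) shows that $N,\alpha,u,e$ are positive and that $r^de$ increases. By (2.7),

$$(r\beta/N)'=-\frac{m^2Ur}{2dN}<0 .$$

Hence, once $\beta$ reaches zero it becomes negative and stays so, and $r$ is bounded. We then say that the solution *closes*. This is an open condition on the data.

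If $e_0>0$ and $\beta_1\le0$, the solution closes immediately. If $e_0=0$, then $B\equiv0$. Now $\beta_1>0$ is equivalent to $Q^2<Q_c^2$ together with $h_0<h_{\max}$, so the first assertion of Theorem 1 follows.

From now on $Q^2<Q_c^2$. Since $r^2L$ increases with $r$, we have $L>0$ for all $r\ge r_0$. The solution with $h_0=0$ is therefore a Reissner–Nordström–AdS exterior.

**Lemma 1.** *Let $0<h_0<h_{\max}$. The following hold as long as $\beta>0$.*

(a) *We have $\alpha>ceu$ and $\varepsilon>0$.*

(b) *If $U$ first reaches $2$ at $\rho_2$, then $k=1$ and $d\ge2$. Moreover $X<0$, $J<0$ and $L>\lambda$ for $\rho\ge\rho_2$.*

(c) *If $U(\rho_1)=U_1\ge2$, then $\Omega-e^2/2d<\lambda-(\frac12-1/U_1)e^2$ for $\rho\ge\rho_1$.*

*Proof.* (a) Equation (2.9) with $a=c$ gives $\alpha>ceu$. Then $u'<e(1-cU)$, so $cU$ cannot reach $1$.

(b) At $\rho_2$ we have $0\le u'=-uw$, so $X<0$. But $r^dNX$ starts at $2r_0^d$ and has derivative $r^dNJ$, so $J$ was negative earlier. Since $r^2J$ is non-increasing, $J$ stays negative, and so does $X$ after $\rho_2$. Finally, $J<0$ implies $k=1$, $d\ge2$ and $L>\lambda$.

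(c) Put $a=1/U_1\in(c,\frac12]$. The ratio $E^2/e^2$ is non-increasing. If $cE^2\ge(a-c)e^2$ at $\rho_1$, the same therefore holds on $(0,\rho_1]$. Then (2.9) gives $\alpha>aeu$, and $aU<1$ as in (a), a contradiction. So $cE^2<(a-c)e^2$ from $\rho_1$ on, and the claim follows from $c+1/2d=\frac12$. ∎

## 5. Existence of solutions

**Lemma 2.** *A solution with $0<h_0<h_{\max}$ that does not close exists for all $\rho$, has $r\to\infty$, and converges to a fixed point. If $d^2/z>1$, the limit is not AdS.*

*Proof.* Let $L_+=\sup_{r\ge r_0}L$. Lemma 1 bounds $u$, and (2.7) gives $\beta^2\le L_+/(d+1)$. By (2.3) and (2.4), neither $e$ nor $\alpha$ can blow up at finite $\rho>0$. So the solution exists for all $\rho$.

Initially $e^2<2dL_+$. If $e^2$ ever exceeded $2dL_+$, it would do so at some point with $e'>0$. Equation (2.8) would then keep $e$ increasing, and (2.7) would drive $\beta$ to zero. So $e$ is bounded. By (2.4), $\alpha$ lies between two positive constants for $\rho\ge1$.

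If $r$ were bounded, $e$ would be bounded below by a positive constant, and so would $u$ for large $\rho$. Then $r^de$ would be unbounded, which is impossible. Thus $r\to\infty$, so $J\to0$ and $X\to0$.

The limit set of the orbit is compact, connected and invariant. At a limit point with $\beta=0$ we would need $\beta'=0$. This gives $u=0$ by (2.7), and then $X=0$ gives $\alpha=0$, a contradiction. So $\beta$ is bounded away from zero at large $\rho$, and $J$ and $X$ decay exponentially.

Equation (2.11) now gives $\int e'^2d\rho<\infty$. Since $e''$ is bounded, $e'\to0$. On the limit set we then have $\beta'=\frac12\beta X-ue'/2d=0$, and $u=d\beta e/m^2$ and $\alpha=\beta+eu/2$ are constant too. The limit set thus consists of fixed points. These are finite in number, so it is a single point.

Finally, suppose that $d^2/z>1$ and that the limit is AdS. The bracket in (2.8) tends to $m^2-d\lambda/(d+1)$, which is positive because $\lambda=\lambda(d^2/z)<\lambda(1)$. So $r^dNe'$ is eventually increasing. It must stay negative, since $e\to0$, and it is therefore bounded. This gives $e=O(r^{-d}N^{-1})$, contradicting the growth of $r^de$. ∎

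Next we construct a region that a solution cannot leave. Define the open box

$$\mathcal B(\zeta)=\{u<\bar u,\ \ e<\bar e,\ \ \beta>\bar\beta,\ \ w>\bar ve\}.$$

**Lemma 3.** *There are constants $\eta_0,C_0>0$ with the following property. Suppose that a solution lies in $\mathcal B(z-\eta_1)$ at $r=r_1$, with $0<\eta_1\le\eta_0$. Suppose also that either $\eta_1r_1^2\ge C_0$, or $L\ge\lambda$ for $r\ge r_1$. Then it lies in $\mathcal B(z-\eta_1r_1/r)$ for all $r\ge r_1$.*

*Proof.* Put $\eta=\eta_1r_1/r$ and $\zeta=z-\eta$, so that $\zeta'=\beta\eta$. While the solution is in the box, each face moves outward at a speed of at least $c_1\eta$, for a fixed $c_1>0$. Below, $C$ denotes constants independent of $\eta_1$, $r_1$ and $C_0$.

Since $z\ge d$, we have $\lambda(\zeta)\le\lambda+C\eta^2$. Either hypothesis on $r_1$ gives $L\ge\lambda-C\eta/C_0$. From (2.3) and (2.10),

$$e\,v'=\Omega-m^2uv-e^2\Big(\frac1{2d}+v^2+\frac{uv}2\Big).$$

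We examine the four faces of the closed box using (2.12).

- On $u=\bar u$, we have $u'=e(s-uv)\le0$.
- On $e=\bar e$, we have $e'\le m^2\bar u-d\bar\beta\bar e=0$.
- On $\beta=\bar\beta$, (2.7) gives $2\beta'\ge L-\lambda(\zeta)\ge-C(\eta+1/C_0)\eta$.
- On $v=\bar v$, we have $ev'\ge\lambda-\lambda(\zeta)+(\bar e^2-e^2)/2d$. This is positive if $e\le\bar e/2$ and $\eta$ is small. Otherwise it gives $v'\ge-C\eta^2$.

For small $\eta_0$ and large $C_0$, the solution cannot reach any face. ∎

We call a solution *trapped* if it satisfies the hypotheses of Lemma 3 for some $\eta_1$ and $r_1$. This is an open condition on $h_0$. A trapped solution does not close. It is not critical either, because $e_P-e\ge\text{const}/r$.

**Lemma 4.** *A solution passing sufficiently near $P$ closes if it lies on the $+$ side of $\Sigma$, and is trapped if it lies on the $-$ side. Every solution with $0<h_0<h_{\max}$ closes, is trapped, or is critical.*

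*Proof.* On $\Gamma_+$ we have $e>e_P$ and $e'>0$, and (3.5) preserves these inequalities. Also $U<2$ while $\beta>0$, since $w=\beta$ there. If $\beta$ stayed positive, the argument of Lemma 2 would give convergence to a fixed point with $e>e_P$. There is none, so $\Gamma_+$ closes. By continuity, so do the solutions that follow it.

By (3.4), the points of $\Gamma_-$ near $P$ lie in $\mathcal B(z)$. For $z>d$, fix one such point. It lies in some $\mathcal B(z-\eta_1)$. Solutions passing close enough to $P$ on the $-$ side come near this point at arbitrarily large $r$, and so are trapped.

For $z=d$, a solution on the $-$ side converges to $P$ opposite to the direction (3.4), at a distance of order $1/\ln r$. At large $r_1$ it therefore lies in $\mathcal B(z-\eta_1)$ with $\eta_1=\text{const}/\ln r_1$, and is again trapped.

For the last statement we apply Lemma 2. For small $\eta_1$, the box $\mathcal B(z-\eta_1)$ contains AdS, and it contains $P(d^2/z)$ when $1<d^2/z<z$. Solutions converging to these points are therefore trapped. A solution converging to $P$ is critical or trapped, by the first part. ∎

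The solution with $h_0=0$ converges to AdS, so all small $h_0$ give trapped solutions. The solution with $h_0=h_{\max}$ closes, and so do its neighbours. The trapped and closing sets are open and disjoint, so they cannot cover $(0,h_{\max})$. **The critical values of $h_0$ therefore form a nonempty compact subset of $(0,h_{\max})$.**

## 6. Uniqueness of solutions

We show that increasing $h_0$ always moves a critical solution to the $+$ side of $\Sigma$. This needs two estimates, one for each range of $U$.

### 6.1 The range $U<2$

**Lemma 5.** *Let $0<h_0<h_{\max}$. Then $S>0$ on any interval $(0,\rho_1)$ on which $\beta>0$ and $U<2$.*

*Proof.* Put $\mathcal S=d\beta S=d\beta\varepsilon+uu'$ and $\mathcal H=(\theta-\beta)X-J$. Both are positive near the horizon, by (4.2). The appendix derives the identities

$$U\mathcal S'=s(eu+2d\beta)^2+\tfrac12U^2(m^2\varepsilon-J)\qquad\text{where }\mathcal S=0, \tag{6.1}$$

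$$\mathcal H'=X\big[d\beta(\alpha-ceu)+\tfrac12eu'\big]+2(d-1)\beta E^2\qquad\text{where }\mathcal H=0. \tag{6.2}$$

The set where $J>0$ is an initial interval, possibly empty, and $X>0$ on it. Consider the first point at which either $\mathcal S=0$, or $\mathcal H=0$ with $J>0$.

Suppose that $\mathcal H=0$ and $J>0$ there. If $u'\ge0$, the bracket in (6.2) is positive by Lemma 1(a). If $u'<0$, then $e<\alpha u$, so $\alpha-ceu\ge\alpha\varepsilon$. In addition, $\mathcal S\ge0$ gives $eu'>-d\alpha\beta\varepsilon$, so the bracket is again positive. Thus $\mathcal H'>0$, which is impossible at a first zero.

Suppose instead that $\mathcal S=0$. If $J\le0$, (6.1) gives $\mathcal S'>0$. If $J>0$, we use $\alpha U=eu+d\beta\varepsilon$ to obtain

$$0<\tfrac12UX=s\,eu+\beta(d\varepsilon-U)\le s(eu+d\beta),$$

$$U(\theta-\beta)=eu+d\beta(1+cU)<eu+2d\beta .$$

With $\mathcal H\ge0$ these give $\frac12U^2J<s(eu+2d\beta)^2$. Again $\mathcal S'>0$, which is impossible. ∎

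### 6.2 The range beyond $U=2$

By Lemma 1(b), only spherical horizons can reach $U=2$. In that case we replace the positivity of $S$ by a bound in terms of the running maximum $U_m(\rho)=\max_{[0,\rho]}U$.

**Lemma 6.** *If a critical solution first reaches $U=2$ at $\rho_2$, then $4U>U_m$ for all $\rho\ge\rho_2$.*

*Proof.* Here $z\ge d\ge2$, and $X<0$ and $L>\lambda$ for $\rho\ge\rho_2$. Suppose that $4U=U_m$ first occurs at $\rho_3$. Write $U_3=U(\rho_3)$ and $\kappa=\frac12-1/(4U_3)\ge0$. Then $u'(\rho_3)\le0$, and by Lemma 1(a),

$$U_3<\frac1{4c}\le1\le\bar u(z)^2 .$$

So at $\rho_3$ we have $u<\bar u(z)$ and $v\ge s/u>\bar v(z)$.

By (2.11), $W$ decreases strictly to its value at $P$. If $e<e_P$ at $\rho_3$, this forces $\beta>1$. The solution would then lie in $\mathcal B(z)$, hence in some $\mathcal B(z-\eta_1)$, and would be trapped. So $e\ge e_P$ at $\rho_3$. Put $p=w\beta$. Since $\beta>w\ge es/u$ at $\rho_3$,

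$$\sqrt p>\frac{es}{u}\ge e_P\,\frac{2-U_3}{2\sqrt{U_3}}\qquad\text{at }\rho_3. \tag{6.3}$$

We now bound $p$ from above. At the point where $U$ attained the value $4U_3$, we had $u'=0$, so $w=es/u\le0$. The last zero $\rho_w$ of $w$ before $\rho_3$ therefore occurs at or after that point. On $[\rho_w,\rho_3]$, equations (2.7), (2.10) and Lemma 1(c) give

$$p'\le\beta\big[\lambda-\kappa e^2-(d+1)p\big]-\frac{m^2Up}{2d\beta},\qquad p(\rho_w)=0. \tag{6.4}$$

*Case $U_3\le3/4$.* Equation (6.4) and $z\ge d\ge2$ give $p\le\lambda/(d+1)\le\frac5{12}z^2$. But (6.3) and $e_P^2\ge z^2$ give $p>\frac{25}{48}z^2$ at $\rho_3$, a contradiction.

*Case $3/4<U_3<1$.* Since $4cU_3<1$, we have $d=2$. Put $\Theta=\sqrt p+e/4$. Using (6.4), (2.3) and $\frac12u\sqrt p-Up/(4\beta)\le\beta/4$, we find

$$2\sqrt p\;\Theta'\le\beta\Big[\lambda+\tfrac14m^2-\big(3p+e\sqrt p+\kappa e^2\big)\Big].$$

Since $\kappa>1/6$, the bracket is non-negative only on a filled ellipse in the $(\sqrt p,e)$ plane. The solution lies in this ellipse at $\rho_w$, because $w'\ge0$ there implies $\kappa e^2\le\lambda$. Hence $\Theta$ never exceeds its maximum over the ellipse:

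$$4\Theta^2\le4\Big(\lambda+\frac{m^2}4\Big)\frac{\kappa-1/16}{3\kappa-1/4}=\Big(\lambda+\frac{m^2}4\Big)\frac{7U_3-4}{5U_3-3}.$$

For $z\ge2$ we have $\lambda+m^2/4=(z^2+2z+4)/2\le\frac32e_P^2$. Therefore

$$4\Theta^2\le e_P^2\Big[\frac94+\frac{3(1-U_3)}{4(5U_3-3)}\Big]\le e_P^2\Big[\frac94+(1-U_3)\Big].$$

On the other hand, (6.3) gives $2\Theta>e_P(\frac52-U_3)$ at $\rho_3$, so $4\Theta^2>e_P^2[\frac94+3(1-U_3)]$. This is again a contradiction. ∎

### 6.3 Proof of Theorem 1

Take a critical solution and let $\delta=\partial/\partial e_0$ at fixed $r$. Near the horizon, $e$, $\beta^2$, $U$ and $u/\beta$ are analytic in $r$ and $e_0$. Thus $\mu$ vanishes at $r_0$, and $\mu\equiv0$ by (3.1). So (3.2) applies.

At the horizon $\delta e=1$. By (4.2),

$$U=\frac{e_0^2(r-r_0)}{2r_0\beta_1}+O\big((r-r_0)^2\big),$$

and $\beta_1$ decreases with $e_0$, so $\delta u>0$ just outside. While $U<2$, the off-diagonal coefficients in (3.2) are positive by Lemma 5. Hence $\delta e$ and $\delta u$ stay positive in this range.

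Put $\chi=0$ before $U$ first reaches $2$, and $\chi=(U_m-U)/(2d\beta)$ afterwards. This function is Lipschitz. With $Y=\delta u+\chi\,\delta e$, the system (3.2) becomes, almost everywhere,

$$\delta e'=(\nu-d\beta-m^2\chi)\delta e+m^2Y,\qquad Y'=\mathcal D\,\delta e+(m^2\chi-\alpha-\nu)Y, \tag{6.5}$$

where $\mathcal D=S+\chi'+\chi(\alpha+2\nu-d\beta)-m^2\chi^2$. For $\rho>\rho_2$ we substitute $S=\varepsilon+U'/(2d\beta)$ and $\beta'/\beta=\alpha-\beta-\nu$. The terms in $U'$ cancel, leaving

$$\mathcal D=1-cU_m+\frac{U_m'+m^2\chi\,(4U-U_m)}{2d\beta}.$$

This is positive by Lemmas 1(a) and 6. Thus $\delta e$ and $Y$ are positive for all $\rho$, and

$$\delta e'/\delta e>\nu-d\beta-m^2\chi .$$

If $U<2$ throughout, the right-hand side tends to $z-1-d$. Otherwise $z\ge2$ and $U_m<4$, and it tends to

$$2z-2-d-\tfrac12zU_m(\infty)>-2-d\ge-(z+d).$$

In both cases the limit exceeds $\gamma_-$.

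The coefficients of (3.2) converge to $M$ as $O(r^{-2})$. By Levinson's theorem [13], each nonzero solution of (3.2) is asymptotic to a nonzero multiple of $r^{\gamma_+}$ or $r^{\gamma_-}$ times the corresponding eigenvector. We have excluded $\gamma_-$, and $\delta e>0$. So our variation is asymptotic to a positive multiple of $r^{\gamma_+}$ times the vector (3.4).

Variations tangent to $\Sigma$ decay. The family of solutions therefore crosses $\Sigma$ transversally, towards the $+$ side as $h_0$ increases. By Lemma 4, each critical value of $h_0$ has trapped solutions immediately below it and closing solutions immediately above it.

The critical values are thus isolated, and by compactness finite in number. Suppose there were two consecutive ones. The interval between them would be the disjoint union of two nonempty open sets, which is impossible. So there is exactly one critical value $h_*$. All larger values close and all smaller positive values are trapped.

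It remains to read off the asymptotics. For $h_0=h_*$ we have $\alpha/\beta=z+O(r^{-2})$, so $N/r^z$ has a positive limit. For trapped solutions there are three cases.

- If $d<z<d^2$, Lemma 2 shows that they converge to $P(d^2/z)$. By (3.3) with exponent $d^2/z$, all eigenvalues there are negative. The convergence therefore has a power rate, and $N/r^{d^2/z}$ has a positive limit.
- If $z\ge d^2$, the only available limit is AdS.
- If $z=d$, they converge to $P$ along $\Gamma_-$, and $f\to0$ by (3.6). ∎

## 7. The family with $z<n-1$

We now take $1<z<d$. Equation (3.3) then gives a slowest decaying mode $r^{-\Delta}$, with $\Delta=-\gamma_+\in(0,d)$. Its coefficient is interpreted as the source of a relevant operator [10].

**Theorem 2.** *Let $1<z<d$ and $Q^2<Q_c^2$. Assume that $k\le0$, or that $k=1$ and $r_0^2\ge(d-1)/z$. Fix $\hat h_0\in(0,h_*)$. Then the limit*

$$\sigma(h_0)=\lim_{r\to\infty}r^\Delta\big[h(r;h_0)-h(r;\hat h_0)\big]$$

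*exists and is an increasing bijection from $(0,h_*)$ onto $\mathbb R$. For $k=0$ there is exactly one black brane for each value of the source $\lim r^\Delta(h-1)$, including zero.*

*Proof.* We first show that $U<2$ on all these solutions. For $k\le0$ this is Lemma 1(b). For $k=1$ the assumption gives $dL\le d\lambda+m^2$. If $e^2$ started at or above $2d\lambda$, or reached that value, (2.8) would make $e$ increase from then on. This contradicts convergence to $P(z)$, where $e^2<2d\lambda$. So $e^2<2d\lambda$, and (2.10) gives $w>0$ and then $U<2$.

By Lemma 5 and (3.2), the whole family is ordered: $\delta e>0$, $\delta u>0$ and $\delta\beta<0$.

Let $y>0$ be the pairing of $(\delta e,\delta u)$ with the positive left eigenvector of $M$. Since both components are positive, $d\ln y/d\ln r+\Delta$ is bounded by a constant times the distance to $P(z)$ in $(e,u,\beta,r^{-2})$. Choose a small closed coordinate box $\mathcal N$ about $P(z)$ in $(e,u,\beta)$. Solutions lying in $\mathcal N$ at a large radius $r_1$ converge to $P(z)$ at a uniform power rate in $r_1/r$. For them, $r^\Delta y$ converges uniformly, and

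$$\lim_{r\to\infty}r^\Delta y\ge\tfrac12r_1^\Delta\,y(r_1). \tag{7.1}$$

By Levinson's theorem, $\delta e/y$ tends to a fixed positive constant. Integrating over $h_0$ shows that $\sigma$ exists, is continuous and is strictly increasing.

The solutions with $h_0=0$ and $h_0=h_*$ converge to other fixed points. So as $h_0$ tends to either endpoint, the last radius $r_1$ at which the solution lies on $\partial\mathcal N$ tends to infinity. At $r_1$ the reference solution is near the centre of $\mathcal N$, and by the ordering all intermediate solutions lie in $\mathcal N$. Since $|\delta\beta|\le C\,\delta e$ there, the integral of $y(r_1)$ between the two solutions is bounded below by a positive constant. Then (7.1) gives $|\sigma|\ge\text{const}\cdot r_1^\Delta\to\infty$, so $\sigma$ is onto.

For $k=0$ the equations are autonomous in $(e,u,\beta,r^{-2d})$, and $-\Delta$ is a simple eigenvalue, larger than all the others. Hence $\lim r^\Delta(h-1)$ exists, and it differs from $\sigma$ by a constant. ∎

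## 8. Concluding remarks

Within the ansatz (2.2), Theorem 1 accounts for every Lifshitz black hole with a non-degenerate horizon. It proves, for all parameter values, the picture suggested by the numerical work of [3–6,8], and it extends that picture to charged solutions with any $z>n-1$. The necessary condition $Q^2<Q_c^2$ of [8] is also sufficient. The exact solutions at $z=2(n-1)$ are the only ones with their radius and charge.

The two regimes of [8] are parts of one family. The fine-tuned black hole with exponent $z>n-1$ separates solutions that close from solutions that approach AdS or the Lifshitz vacuum with the smaller exponent.

The horizon is essential for uniqueness, because it supplies the bound $cU<1$. The horizonless Lifshitz stars found numerically in [3] violate this bound, and they occur as a sequence.

We have not treated degenerate horizons, solutions with less symmetry, or dynamical stability. It also remains open whether Theorem 2 extends to spherical horizons with $r_0^2<(d-1)/z$.

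## Appendix

**Variational equations.** Let a dot denote $d/d\ln r$. From (2.3), (2.6) and (2.7),

$$\dot e=\frac{m^2u}\beta-de,\qquad (\beta^2)^{\displaystyle\cdot}=L-\frac{e^2+m^2U}{2d}-(d+1)\beta^2,\qquad (u\beta)^{\displaystyle\cdot}=e-u\beta-u\nu .$$

Varying the first two equations gives

$$\delta\dot e=\frac{m^2\delta u}{\beta}-\frac{m^2u\,\delta\beta}{\beta^2}-d\,\delta e,\qquad \delta(\beta^2)^{\displaystyle\cdot}=-\frac{e\,\delta e+m^2u\,\delta u}{d}-(d+1)\delta(\beta^2).$$

Differentiating $\mu=\delta(\beta^2)+u\beta\,\delta e/d$ with these formulas gives (3.1). When $\mu=0$, the first formula is the $\delta e$ equation in (3.2). The $\delta u$ equation follows by varying $\dot u=e/\beta-u\alpha/\beta$, using

$$\delta\Big(\frac\alpha\beta\Big)=\frac{m^2u\,\delta u-e\,\delta e}{2d\beta^2}-\frac{2\delta\beta}\beta\Big(\frac\alpha\beta+\frac{d-1}2\Big),$$

which comes from (2.6).

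**Equation (6.1).** Eliminating $\lambda$ from (2.4) by means of (2.6) gives

$$\alpha'=-\alpha^2+(2-d)\alpha\beta+(d-1)\beta^2+\tfrac12(e^2+J)+cm^2U. \tag{A.1}$$

Also $u''+\theta u'=(m^2-\alpha'-d\alpha\beta)u$. We insert these and (2.7) into

$$\mathcal S'=d\varepsilon\beta'-(d-1)\beta uu'+u'^2+uu''.$$

Where $\mathcal S=0$ we have $uu'=-d\beta\varepsilon$, and so

$$\mathcal S'=2d\beta\varepsilon\big(\alpha+(d-1)\beta\big)+\frac{d^2\beta^2\varepsilon^2}U+U\Big(\alpha^2-2\alpha\beta-(d-1)\beta^2-\frac{e^2}2\Big)+\frac U2(m^2\varepsilon-J).$$

Multiply by $U$ and substitute $\alpha U=eu+d\beta\varepsilon$. The coefficients of $(eu)^2$, $d\beta\,eu$ and $(d\beta)^2$ are then $s$, $4s$ and $4s$. This is (6.1).

**Equation (6.2).** By (A.1) and (2.7),

$$(\theta-\beta)'=-\alpha(\alpha-\beta)+\tfrac12(e^2+J).$$

Where $\mathcal H=0$ we have $J=(\theta-\beta)X$, and (2.10) gives $X'=-\beta X$. Hence

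$$\mathcal H'=X\big[\beta(\theta-\beta)+(\theta-\beta)'\big]+2(d-1)\beta E^2 .$$

Substituting $\frac12J=\big(\alpha+(d-1)\beta\big)\big(\alpha-\beta-\frac12eu\big)$ turns the bracket into $d\beta(\alpha-ceu)+\frac12e(e-\alpha u)$. This is (6.2).

## References

[1] S. Kachru, X. Liu and M. Mulligan, *Gravity duals of Lifshitz-like fixed points*, arXiv:0808.1725.

[2] M. Taylor, *Non-relativistic holography*, arXiv:0812.0530.

[3] U. H. Danielsson and L. Thorlacius, *Black holes in asymptotically Lifshitz spacetime*, arXiv:0812.5088.

[4] R. B. Mann, *Lifshitz topological black holes*, arXiv:0905.1136.

[5] G. Bertoldi, B. A. Burrington and A. W. Peet, *Black holes in asymptotically Lifshitz spacetimes with arbitrary critical exponent*, arXiv:0905.3183; *Thermodynamics of black branes in asymptotically Lifshitz spacetimes*, arXiv:0907.4755.

[6] E. J. Brynjolfsson, U. H. Danielsson, L. Thorlacius and T. Zingg, *Holographic superconductors with Lifshitz scaling*, arXiv:0908.2611; *Black hole thermodynamics and heavy fermion metals*, arXiv:1003.5361.

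[7] D.-W. Pang, *On charged Lifshitz black holes*, arXiv:0911.2777.

[8] M. H. Dehghani, R. B. Mann and R. Pourhasan, *Charged Lifshitz black holes*, arXiv:1102.0578.

[9] H.-S. Liu and H. Lü, *Thermodynamics of Lifshitz black holes*, arXiv:1410.6181.

[10] H. Braviner, R. Gregory and S. F. Ross, *Flows involving Lifshitz solutions*, arXiv:1108.3067.

[11] C. V. Coffman, *Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions*, Arch. Rational Mech. Anal. **46** (1972) 81.

[12] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer (1977).

[13] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill (1955), chapter 3, section 8.
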